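\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Averaged martingales and the non-homogeneous bilinear $Tb$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the global $Tb$ theorem of Martikainen and Vuorinen for bilinear singular integrals and non-doubling measures. It covers weak type testing conditions with any exponent $s>0$, maximal truncations and the full range of Lebesgue exponents. It also shows that the weak boundedness hypothesis of that theorem can be omitted.

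The main idea is to average adapted martingales over random dyadic grids before the operator is applied. The averages are regular enough for a pointwise commutator estimate, and this replaces good and bad cubes and surgery. The bilinear theorem then follows by freezing one function twice, without any end point theory.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Nazarov--Treil--Volberg \cite{NTV, NTV:Vit}, the standard way to prove a $Tb$ theorem for a non-doubling measure has been to expand the functions in martingale differences over random dyadic grids. A martingale difference jumps across the boundaries of cubes, and the measure may concentrate right there. Much of the length of these proofs comes from the jumps: one discards bad cubes, and performs surgery on neighbouring cubes of comparable size. Good and bad cubes remain the basis of the most recent results, see Fern\`andez-Vilaseca \cite{FV} and Merlo--Mourgoglou--Puliatti \cite{MMP}.

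Martikainen and Vuorinen \cite{MV} carried this method over to bilinear operators. They proved a global $Tb$ theorem with testing conditions that may lie far below $L^1$. Their proof combines two Cotlar inequalities, suppressed kernels, a big piece $Tb$ theorem with four random grids and two surgeries, a bilinear weak type estimate for measures, and a good lambda inequality. We know of no other proof of their theorem. For the Lebesgue measure see Christ--Journ\'e \cite{CJ}, Grafakos--Torres \cite{GT} and Li--Martikainen--Ou--Vuorinen \cite{LMOV} (multilinear $T1$), and Hart \cite{Ha} (bilinear $Tb$).

The proof in this paper rests on two observations. First, the expectation of a martingale over all translations of the grid satisfies a pointwise H\"older type inequality whose coefficients are square summable. With such approximations a linear $Tb$ theorem in $L^p$ takes about a page. Second, if $g$ is frozen, then $f \mapsto T(f,g)$ is a linear singular integral near the set where the maximal function of $g$ is bounded. This does not require $g \in L^\infty$, and so the linear theorem reaches all the bilinear exponents, including those with $r<1$.

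We quote no theorem about singular integrals, linear or bilinear. The outside tools are the Besicovitch covering theorem, the Hardy--Littlewood maximal theorem, and the martingale theorems of Doob and Burkholder.

\subsection*{Definitions and the main theorem}
The setting is that of \cite{MV}. Let $m>0$. A Radon measure $\mu$ on $\R^n$ is of order $m$ if $\mu(B(x,\rho)) \le C_\mu \rho^m$ for every ball. A bilinear $m$-dimensional Calder\'on--Zygmund kernel is a complex function $K(x,y,z)$, defined unless $x=y=z$, such that for some $\alpha \in (0,1]$
\begin{align*}
|K(x,y,z)| &\le \frac{C_K}{(|x-y|+|x-z|)^{2m}}, \\
|K(x,y,z)-K(x',y',z')| &\le \frac{C_K |h|^\alpha}{(|x-y|+|x-z|)^{2m+\alpha}}.
\end{align*}
Here $(x',y',z')$ is obtained by adding $h$ to one of the three variables, and $|h| \le \max(|x-y|,|x-z|)/2$. The truncations and the maximal truncation are
\begin{align*}
T_{\mu,\delta}(f,g)(x) &= \iint_{\max(|x-y|,|x-z|)>\delta} K(x,y,z)f(y)g(z)\,d\mu(y)\,d\mu(z), \\
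T_{\mu,\sharp}(f,g)(x) &= \sup_{\delta>0}|T_{\mu,\delta}(f,g)(x)|.
\end{align*}
By H\"older's inequality the integral converges absolutely if $f \in L^p(\mu)$, $g \in L^q(\mu)$ and $1 \le p,q<\infty$. The adjoints $T^{1*}$ and $T^{2*}$ have the kernels $K(y,x,z)$ and $K(z,y,x)$.

Cubes have sides parallel to the axes. A cube $Q$ of side length $\ell(Q)$ has $t$-small boundary if
\[
\mu(\{x \in 2Q\colon \dist(x,\partial Q) \le \lambda\ell(Q)\}) \le t\lambda\mu(2Q), \qquad \lambda>0.
\]
We call $b$ accretive if $\|b\|_{L^\infty(\mu)} \le C_b$ and $|\int_Q b\,d\mu| \ge c_b\mu(Q)$ for all cubes $Q$, where $c_b>0$.

\begin{theorem}\label{thm:main}
Let $\mu$ be of order $m$, let $K$ be a bilinear $m$-dimensional Calder\'on--Zygmund kernel, and let $b_1,b_2,b_3$ be accretive. Let $s>0$, and let $t$ exceed a certain absolute constant. Suppose that
\begin{equation}\label{eq:testing}
\sup_{\delta>0}\sup_{\lambda>0}\lambda^s\mu(\{x \in Q\colon |S_{\mu,\delta}(1_Qb,1_Qb')(x)|>\lambda\}) \le C_{\textup{test}}\mu(2Q)
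\end{equation}
for every cube $Q$ with $t$-small boundary and every
\[
(S,b,b') \in \{(T,b_1,b_2),\ (T^{1*},b_3,b_2),\ (T^{2*},b_1,b_3)\}.
\]
Then for all $1<p,q<\infty$ and $1/r=1/p+1/q$ we have
\[
\|T_{\mu,\sharp}(f,g)\|_{L^r(\mu)} \le C\|f\|_{L^p(\mu)}\|g\|_{L^q(\mu)},
\]
where $C$ depends only on $n,m,\alpha,s,p,q,C_\mu,C_K,c_b,C_b$ and $C_{\textup{test}}$.
\end{theorem}

This is Theorem 1.1 of \cite{MV} with one hypothesis removed. That theorem also assumes a weak boundedness property for all Lipschitz suppressions of $T$. Corollary 1.2 of \cite{MV} drops this assumption when \eqref{eq:testing} is strengthened to an $L^1$ bound. Theorem \ref{thm:main} contains both statements. We do not treat the further topics of \cite{MV}, namely end point estimates, Dini kernels and square functions.

\subsection*{The structure of the proof}
\begin{enumerate}
\item \emph{Split $T$ into scales.} In Section \ref{sec:scales} we replace the truncations by finite sums of regular single scale operators.

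\item \emph{Prove a good lambda inequality.} Proposition \ref{prop:gl} turns local bounds in measure for such sums into $L^r$ bounds for their maximal partial sums. Its first use is to improve \eqref{eq:testing} to an $L^1$ testing condition for the maximal sums.

\item \emph{Average the martingales.} Proposition \ref{prop:ave} constructs regular approximations of an arbitrary function, adapted to an accretive $b$.

\item \emph{Prove a linear $Tb$ theorem with $L^\infty$ testing.} This is Theorem \ref{thm:linear}. It needs one pointwise estimate and one paraproduct.

\item \emph{Freeze and suppress one function.} In Section \ref{sec:freeze} we show that testing conditions for $T(\cdot,g)$ imply bounds for $T(f,g)$. The suppression consists of multiplying $g$ by an indicator function at each scale.

\item \emph{Synthesis.} In Section \ref{sec:syn} we apply step 5 with $g=b_2$. The result and its symmetric versions are the testing conditions needed to apply step 5 with an arbitrary $g$.
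\end{enumerate}

\subsection*{More about the relation to earlier work}
Several ingredients are borrowed, although we prove each in the form we need. Random grids and suppression are due to Nazarov--Treil--Volberg in this context \cite{NTV, NTV:Vit}. The plan of testing the maximal truncations, suppressing, and finishing with a good lambda inequality is that of \cite{MV}, which builds on Hyt\"onen--Nazarov \cite{HN} and Martikainen--Mourgoglou--Tolsa \cite{MMT}. Proposition \ref{prop:gl} is a variant of Tolsa's good lambda method \cite[Theorem 2.22]{ToBook}. The principle that local bounds in measure improve themselves goes back to John and Str\"omberg \cite{St}, and Lerner--Ombrosi \cite{LO} use it for singular integrals. Adapted martingales go back to Coifman--Jones--Semmes \cite{CJS}. Freezing bounded functions to lower the degree of multilinearity is classical \cite{CJ, GT}; see also the inductive argument of Mirek--Thiele \cite{MT}.

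It is also known that averaging over grids improves regularity. Garnett--Jones \cite{GJ} obtain BMO from dyadic BMO in this way, and Auscher--Hyt\"onen \cite{AH} obtain H\"older continuous splines, which they apply to the $T1$ theorem for doubling measures. In the non-doubling $T1$ theory, Tolsa \cite{To} uses regular approximations of the identity built by a deterministic construction. Volberg \cite{Vo} and Grau de la Herr\'an--Hyt\"onen \cite{GH} average over grids to represent the operator by dyadic models.

What we have not seen before is the estimate \eqref{eq:haj} for a general measure, its use in place of goodness and surgery, and the freezing of an unbounded function in place of the bilinear end point theory.

\subsection*{Additional notation}
We write $A \lesssim B$ if $A \le CB$, where $C$ depends only on the constants in the hypotheses and on the exponents in use. Norms $\|\cdot\|_p$ and the pairing $\langle f,h\rangle=\int fh\,d\mu$ refer to $\mu$, and
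\[
\|(h_k)\|_{L^p(\ell^2)} = \Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p.
\]
We set $d(x,y)=\max_j|x_j-y_j|$ and $Q(x,\rho)=\{y\colon d(x,y) \le \rho\}$. \emph{From now on functions are evaluated only at points of $\supp\mu$, and the cubes $Q(x,\rho)$ are centred at such points.} In particular,
\[
0 < a_i(x) := 2^{-im}\mu(Q(x,2^i)) \lesssim 1, \qquad i \in \Z.
\]
The letters $I$ and $J$ always denote finite intervals of integers.

The Besicovitch covering theorem \cite[Chapter I]{Gu} says that if each point of a bounded set is the centre of a given closed cube, then countably many of these cubes cover the set with overlap at most $C_n$. It implies that the centred maximal function
\[
M_\sigma f(x) = \sup_{\rho>0}\Big(\frac{1}{\mu(Q(x,\rho))}\int_{Q(x,\rho)}|f|^\sigma\,d\mu\Big)^{1/\sigma}, \qquad M=M_1,
\]
is bounded on $L^p(\mu)$ for $p>\sigma \ge 1$.

\section{Single scale operators}\label{sec:scales}

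In this section we restate the problem in terms of finite sums of operators with bounded kernels. Fix a Lipschitz function $\psi\colon[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. Put
\[
\Delta=\max(d(x,y),d(x,z),d(y,z)), \qquad K_i = \big[\psi(2^{-i}\Delta)-\psi(2^{1-i}\Delta)\big]K.
\]
The cutoff vanishes unless $2^{i-2}<\Delta<2^i$, and $\Delta$ is comparable to $|x-y|+|x-z|$. Therefore
\begin{equation}\label{eq:Ki}
\begin{split}
|K_i(x,y,z)| &\lesssim 2^{-2im}1_{\{\Delta \le 2^i\}}, \\
|K_i(x,y,z)-K_i(x',y,z)| &\lesssim 2^{-2im}(2^{-i}d(x,x'))^\alpha,
\end{split}
\end{equation}
and likewise in $y$ and $z$. The second estimate holds for all $x,x'$. It follows from the regularity of $K$ and $\psi$ when $2^{-i}d(x,x')$ is below a small dimensional constant, and from the first estimate otherwise.

Define
\[
T_i(f,g)(x)=\iint K_i(x,y,z)f(y)g(z)\,d\mu(y)\,d\mu(z), \qquad T_J=\sum_{i\in J}T_i,
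\]
and the maximal sums
\[
\calT_J(f,g)=\max_{I\subset J}|T_I(f,g)|, \qquad \calT(f,g)=\sup_J|T_J(f,g)|.
\]
The kernels $K_i(y,x,z)$ and $K_i(z,y,x)$ define $T^{1*}_i$, $T^{2*}_i$, $\calT_J^{1*}$ and so on. These operators are local: if $Q=Q(x,2^k)$ and $i \le k$, then the values of $T_i(f,g)$ on $Q$ depend only on the values of $f$ and $g$ on $2Q$. From \eqref{eq:Ki} we get
\begin{align}
|T_i(f,g)(x)| &\lesssim a_i(x)Mf(x)Mg(x), \label{eq:size}\\
|T_i(f,g)(x)-T_i(f,g)(x')| &\lesssim (2^{-i}d(x,x'))^\alpha Mf(x)Mg(x) \quad \text{if } d(x,x') \le 2^i. \label{eq:hol}
\end{align}

\begin{lemma}\label{lem:compare}
Let $f \in L^p(\mu)$ and $g \in L^q(\mu)$, where $1\le p,q<\infty$. If $2^l \le \delta<2^{l+1}$, then
\[
\Big|T_{\mu,\delta}(f,g)-\sum_{i>l}T_i(f,g)\Big| \lesssim Mf\,Mg,
\]
and the same holds for the adjoints. In particular, $T_{\mu,\sharp}(f,g) \lesssim \calT(f,g)+Mf\,Mg$.
\end{lemma}

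\begin{proof}
By dominated convergence the sum has the kernel $[1-\psi(2^{-l}\Delta)]K$. This agrees with the kernel of $T_{\mu,\delta}$ unless $2^{l-1}/\sqrt n \le \Delta \le 2^{l+2}$. In that region $|K| \lesssim 2^{-2lm}$.
\end{proof}

The proof is the same if $T^{1*}_{\mu,\delta}$ and $T^{2*}_{\mu,\delta}$ are read as the adjoints of $T_{\mu,\delta}$, so either reading of \eqref{eq:testing} is allowed.

\begin{lemma}\label{lem:test}
Under the assumptions of Theorem \ref{thm:main}, let $Q=Q(x,2^k)$, $J\subset(-\infty,k]$ and $A \ge 1$. Then
\[
\mu(\{y\in Q\colon |T_J(b_1,b_2)(y)|>A\}) \lesssim A^{-s}\mu(8Q),
\]
and the same holds for $T^{1*}_J(b_3,b_2)$ and $T_J^{2*}(b_1,b_3)$.
\end{lemma}

\begin{proof}
We first find a cube with small boundary, as in \cite[Lemma 9.43]{ToBook}. Let $\rho=2^k$, and let $\nu$ be the image of $1_{4Q}\mu$ under $y\mapsto d(x,y)$. By the weak $(1,1)$ inequality for the Hardy--Littlewood maximal function of a measure on $\R$, there is $u\in(2\rho,3\rho)$ such that
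\[
\nu([u-h,u+h]) \le C(h/\rho)\mu(4Q), \qquad h>0,
\]
with $C$ absolute. Let $R=Q(x,u)$, so that $4Q\subset 2R\subset 8Q$. If $\lambda \le 1/6$ and $\dist(y,\partial R) \le \lambda\ell(R)$, then $|d(x,y)-u| \le 6\lambda\rho$ and $y\in 4Q$. Hence $R$ has $t$-small boundary for every $t \ge 6\max(C,1)$.

Write $J=\{l+1,\dots,l'\}$. Since $2Q \subset R$, locality and Lemma \ref{lem:compare} give on $Q$ that
\[
T_J(b_1,b_2)=T_{\mu,2^l}(1_Rb_1,1_Rb_2)-T_{\mu,2^{l'}}(1_Rb_1,1_Rb_2)+O(1).
\]
For large $A$ the claim follows from \eqref{eq:testing}, and for $A\lesssim1$ it is trivial.
\end{proof}

\begin{remark}\label{rem:sym}
To bound $\calT$ we shall use only \eqref{eq:Ki}, accretivity and the conclusion of Lemma \ref{lem:test}. Attach $b_3,b_1,b_2$ to the variables $x,y,z$ respectively. These three properties are then invariant under all permutations of the variables, and so are their consequences.
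\end{remark}

\section{Good lambda method and testing condition for the maximal sums}\label{sec:gl}

The next proposition does the work of both a Cotlar inequality and a good lambda inequality. The two come out of the same covering.

\begin{proposition}\label{prop:gl}
Let $\theta_i$, $i\in\Z$, be Borel functions, all but finitely many of them zero. Let $H\colon\supp\mu\to[0,\infty]$ be Borel and let $\kappa>0$. Suppose that the following hold at every point $x$ where some $\theta_i(x) \ne 0$:
\begin{enumerate}[\upshape (a)]
\item $|\theta_i(x)| \lesssim a_i(x)H(x)$ for all $i$;
\item $|\theta_i(x)-\theta_i(y)| \lesssim (2^{-i}d(x,y))^\alpha H(x)$ whenever $d(x,y) \le 2^i$;
\item for all $k \in \Z$ and $A \ge 1$, the cube $Q=Q(x,2^k)$ satisfies
\[
\mu\Big(\Big\{y\in Q\colon \Big|\sum_{i\le k}\theta_i(y)\Big|>AH(x)\Big\}\Big) \lesssim A^{-\kappa}\mu(8Q).
\]
\end{enumerate}
Then for every $0<r<\infty$ we have
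\[
\Big\|\sup_I\Big|\sum_{i\in I}\theta_i\Big|\Big\|_r \lesssim \|H\|_r,
\]
with a constant independent of the number of non-zero terms.
\end{proposition}

\begin{proof}
Put $\Theta=\sum_i\theta_i$, $\Theta_k=\sum_{i>k}\theta_i$ and $\Theta^*=\sup_k|\Theta_k| \ge |\Theta|$. It suffices to bound $\Theta^*$. We may assume $\|H\|_r<\infty$, and then $\|\Theta\|_r<\infty$ by (a). Let $\eta\in(0,1/2)$, and let $\gamma=\gamma(\eta)>0$ be small. For $\lambda>0$ set
\[
\Omega=\{\Theta^*>\lambda,\ H\le\gamma\lambda\}.
\]
We claim that each $x\in\Omega$ is the centre of a cube $Q_x$ such that
\begin{equation}\label{eq:most}
\mu(\{y \in Q_x\colon \lambda/2<|\Theta(y)|\le2\lambda\}) \ge (1-\eta)\mu(Q_x).
\end{equation}

Let $l$ be the largest integer with $|\Theta_l(x)|>\lambda$. By (a), $|\Theta_l(x)| \le \lambda+C\gamma\lambda$. Let $k$ be the first integer with $k \ge l$ and $a_{k+3}(x) \le 2a_k(x)$. It exists because the numbers $a_i(x)$ are positive and bounded. The cube $Q_x=Q(x,2^k)$ satisfies $\mu(8Q_x) \le 2\cdot8^m\mu(Q_x)$. For $l \le i \le k$ the numbers $a_i(x)$ grow geometrically along each residue class modulo $3$, so $\sum_{i=l}^ka_i(x)\lesssim1$. Using (a) for $l<i\le k$ and (b) for $i>k$ we obtain
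\[
|\Theta_k(y)-\Theta_l(x)| \lesssim \gamma\lambda, \qquad y\in Q_x.
\]
By (c), if $A=A(\eta)$ is large, then $|\Theta-\Theta_k| \le A\gamma\lambda$ on $Q_x$ outside a set of measure at most $\eta\mu(Q_x)$. Now \eqref{eq:most} follows by taking $\gamma$ small in terms of $A$.

Cover a bounded part of $\Omega$ by cubes $Q_j$ from this family with overlap at most $C_n$. By \eqref{eq:most},
\[
\sum_j\mu(Q_j) \le 2C_n\mu(\{|\Theta|>\lambda/2\}), \qquad \mu(Q_j\cap\{|\Theta|>2\lambda\}) \le \eta\mu(Q_j).
\]
Exhausting $\Omega$ by bounded sets we conclude that
\begin{align*}
\mu(\{|\Theta|>2\lambda\}) &\le 2C_n\eta\,\mu(\{|\Theta|>\lambda/2\})+\mu(\{H>\gamma\lambda\}), \\
\mu(\{\Theta^*>\lambda\}) &\le 2C_n\,\mu(\{|\Theta|>\lambda/2\})+\mu(\{H>\gamma\lambda\}).
\end{align*}
Choose $\eta$ so that $2C_n4^r\eta \le 1/2$, and integrate against $r\lambda^{r-1}\,d\lambda$. The first line gives $\|\Theta\|_r\lesssim\|H\|_r$, and the second then gives $\|\Theta^*\|_r\lesssim\|H\|_r$.
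\end{proof}

\begin{corollary}\label{cor:test}
Under the assumptions of Theorem \ref{thm:main}, let $Q=Q(x_0,2^{k_0})$ and $J\subset(-\infty,k_0]$. Then
\[
\int_Q\big[\calT_J(b_1,b_2)+\calT_J^{1*}(b_3,b_2)+\calT_J^{2*}(b_1,b_3)\big]\,d\mu \lesssim \mu(2Q).
\]
\end{corollary}

\begin{proof}
By symmetry we consider the first term. Take a $2^{-k_0}$-Lipschitz function $\chi$ with $1_Q\le\chi\le1_{2Q}$. Apply Proposition \ref{prop:gl} with $r=1$, $H=1_{2Q}$ and $\theta_i=1_J(i)\chi T_i(b_1,b_2)$. The hypotheses need checking only for $x\in2Q$. There (a) and (b) follow from \eqref{eq:size}, \eqref{eq:hol} and $i \le k_0$, while (c) follows from Lemma \ref{lem:test}.
\end{proof}

\section{Averaged martingales}\label{sec:mart}

Here we construct the regular approximations on which the $Tb$ argument is based. Fix an integer $N$; no constant will depend on it. Let $\omega$ be uniformly distributed in $[0,2^N)^n$, and denote probability and expectation by $\bbP$ and $\E$. For $k\le N$ let
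\[
\calD_k=\{\omega+2^k(j+[0,1)^n)\colon j\in\Z^n\}.
\]
For almost every $\omega$ all these cubes have $\mu$-null boundaries, so it does not matter whether accretivity is assumed for open, closed or half-open cubes. Looking at one coordinate at a time we see that
\begin{equation}\label{eq:sep}
\bbP(x \text{ and } y \text{ lie in different cubes of } \calD_k) \le n2^{-k}d(x,y).
\end{equation}

\subsection*{A fixed grid}
The facts in this subsection are standard. Let $E_kf$ be the function whose value on each $Q\in\calD_k$ is the $\mu$-average of $f$ over $Q$. All quotients are set to zero on cubes of measure zero. Put $D_k=E_k-E_{k+1}$ for $k<N$, and $M_\omega f=\sup_{k\le N}E_k|f|$. We have $E_kf\to f$ almost everywhere as $k\to-\infty$. For $1<p<\infty$, Doob's inequality in its $\ell^2$-valued form and Burkholder's inequality state that
\begin{equation}\label{eq:DB}
\|(M_\omega h_k)\|_{L^p(\ell^2)} \le C_p\|(h_k)\|_{L^p(\ell^2)}, \qquad \|(D_kf)\|_{L^p(\ell^2)} \le C_p\|f\|_p.
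\end{equation}
These three results hold for every $\sigma$-finite filtration, see \cite[Chapters 3 and 4]{HNVW}. We also need a form of the Carleson embedding theorem.

\begin{lemma}\label{lem:carl}
If $1<p<\infty$ and $\|\varphi\|_\infty \le 1$, then $\|(E_{k+1}f\cdot D_k\varphi)_{k<N}\|_{L^p(\ell^2)}\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
If $R\in\calD_j$ and $j<N$, orthogonality gives
\[
\sum_{k\le j}\int_R|D_k\varphi|^2\,d\mu=\int_R|\varphi-E_{j+1}\varphi|^2\,d\mu\le4\mu(R).
\]
Let $w_k\ge0$ be constant on the cubes of $\calD_k$. Apply the above to the maximal cubes $R\in\calD_j$, $j<N$, on which $w_j>\lambda$, and integrate in $\lambda$. This gives
\[
\int\sum_kw_k|D_k\varphi|^2\,d\mu \le 4\int\sup_kw_k\,d\mu.
\]
Let $Z=\sum_k|E_{k+1}f|^2|D_k\varphi|^2$. If $p\le2$, take $w_k=|E_{k+1}f|^p$. Then $Z \le (M_\omega f)^{2-p}\sum_k w_k|D_k\varphi|^2$, and H\"older's inequality gives $\int Z^{p/2}\,d\mu\lesssim\|M_\omega f\|_p^p$. If $p>2$, let $v \ge 0$ with $\|v\|_{(p/2)'}=1$, and take $w_k=|E_{k+1}f|^2E_kv$. Then $\int Zv\,d\mu \le 4\int(M_\omega f)^2M_\omega v\,d\mu$. In both cases Doob's inequality finishes the proof.
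\end{proof}

For an accretive $b$ define
\[
E^b_kf=\frac{E_kf}{E_kb}, \qquad D^b_kf=E^b_kf-E^b_{k+1}f \quad (k<N), \qquad D^b_Nf=E^b_Nf.
\]
The function $D_k^bf$ is constant on the cubes of $\calD_k$. For $k<N$ it equals $(D_kf-E^b_{k+1}f\cdot D_kb)/E_kb$ almost everywhere, and we have
\begin{equation}\label{eq:Db}
E_{k+1}(bD^b_kf)=0, \qquad |D^b_kf| \lesssim |D_kf|+|E_{k+1}f||D_kb|.
\end{equation}
Hence \eqref{eq:DB} and Lemma \ref{lem:carl} give
\begin{equation}\label{eq:SF}
\|(D^b_kf)_{k\le N}\|_{L^p(\ell^2)}\lesssim\|f\|_p, \qquad 1<p<\infty.
\end{equation}

\subsection*{Averaging over the grids}
We now define two operators that do not depend on $\omega$:
\[
\calM f=\E M_\omega f, \qquad P^b_kf=\E E^b_kf.
\]
By \eqref{eq:DB} and Minkowski's inequality, $\calM$ is bounded on $L^p$ and on $L^p(\ell^2)$ for $1<p<\infty$. Moreover,
\begin{equation}\label{eq:radial}
\rho^{-m}\int_{Q(x,\rho)}|f|\,d\mu\lesssim\calM f(x), \qquad 0<2n\rho\le2^N.
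\end{equation}
To see this, let $k$ be the least integer with $2^k\ge2n\rho$, and let $R_\omega$ be the cube of $\calD_k$ containing $x$. By \eqref{eq:sep}, each point of $Q(x,\rho)$ lies in $R_\omega$ with probability at least $1/2$. So the integral is at most $2\E\int_{R_\omega}|f|\,d\mu$, and $\mu(R_\omega)\lesssim\rho^m$.

The next proposition is the key to the paper. In the language of \cite{Haj}, it says that $2^{-k\varepsilon}\gamma_k$ is a Haj\l asz gradient of order $\varepsilon$ of $P^b_kf$.

\begin{proposition}\label{prop:ave}
Let $1<p<\infty$ and $0<\varepsilon\le\min(1/2,1/p')$. Let $b$ be accretive, and let $f$ be bounded with compact support. Then $|P^b_kf|\lesssim\calM f$, and $bP^b_kf\to f$ in $L^p$ as $k\to-\infty$. Moreover, there are functions $\gamma_k\ge0$, $k\le N$, with $\|(\gamma_k)\|_{L^p(\ell^2)}\lesssim\|f\|_p$ and
\begin{equation}\label{eq:haj}
|P^b_kf(x)-P^b_kf(y)| \le (2^{-k}d(x,y))^\varepsilon(\gamma_k(x)+\gamma_k(y)) \qquad \text{for all } x,y.
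\end{equation}
\end{proposition}

\begin{proof}
We have $|E^b_kf|\lesssim M_\omega f$, and $bE^b_kf\to f$ almost everywhere. The first two claims follow, the second by dominated convergence in $x$ and $\omega$.

Let $\tau=1/(1-\varepsilon)$, so that $1<\tau\le\min(2,p)$, and put $F_j=(\E|D^b_jf|^\tau)^{1/\tau}$. The difference $D^b_jf(x)-D^b_jf(y)$ vanishes unless $x$ and $y$ lie in different cubes of $\calD_j$. By \eqref{eq:sep} and H\"older's inequality in $\omega$,
\[
\E|D^b_jf(x)-D^b_jf(y)| \le (n2^{-j}d(x,y))^\varepsilon(F_j(x)+F_j(y)).
\]
Since $P^b_kf=\sum_{j=k}^N\E D^b_jf$, we get \eqref{eq:haj} with
\[
\gamma_k=n^\varepsilon\sum_{j=k}^N2^{-\varepsilon(j-k)}F_j.
\]
Young's inequality gives $\sum_k\gamma_k^2\lesssim\sum_jF_j^2$. Finally, Minkowski's inequality in $L^{p/\tau}(\ell^{2/\tau})$ and \eqref{eq:SF} give
\[
\|(F_j)\|_{L^p(\ell^2)}^\tau \le \E\|(D^b_jf)\|_{L^p(\ell^2)}^\tau\lesssim\|f\|_p^\tau. \qedhere
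\]
\end{proof}

\section{The linear $Tb$}\label{sec:linear}

We need a linear $Tb$ theorem only in the favourable case where all partial sums map the test functions to bounded functions.

\begin{theorem}\label{thm:linear}
Let $b$ and $b'$ be accretive. Let $S_if(x)=\int L_i(x,y)f(y)\,d\mu(y)$, $i \in \Z$, where all but finitely many of the kernels are zero, and let $S_i^*$ have the kernel $L_i(y,x)$. Suppose that
\begin{equation}\label{eq:Li}
\begin{split}
|L_i(x,y)| &\lesssim 2^{-im}1_{\{d(x,y)\le2^i\}},\\
|L_i(x,y)-L_i(x',y)|+|L_i(y,x)-L_i(y,x')| &\lesssim 2^{-im}(2^{-i}d(x,x'))^\alpha,
\end{split}
\end{equation}
and that for all $k$ and $x$
\begin{equation}\label{eq:Linfty}
\Big|\sum_{i\le k}S_ib(x)\Big|+\Big|\sum_{i\le k}S_i^*b'(x)\Big|\lesssim1.
\end{equation}
Then $S=\sum_iS_i$ satisfies $\|Sf\|_p\lesssim\|f\|_p$ for $1<p<\infty$, with a constant independent of the number of non-zero terms.
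\end{theorem}

\begin{proof}
By Schur's test each $S_i$, and hence $S$, is bounded on $L^p$. It therefore suffices to prove that $|\langle Sf,h\rangle|\lesssim\|f\|_p\|h\|_{p'}$ for bounded, compactly supported $f$ and $h$. Take $N$ so large that $2^N\ge4n2^i$ whenever $S_i\ne0$, and let $\varepsilon=\min(\alpha/2,1/p,1/p')$.

\subsection*{A pointwise estimate}
Let $k\le N$, and suppose that $u$ is bounded and
\begin{equation}\label{eq:u}
|u(x)-u(y)|\le(2^{-k}d(x,y))^\varepsilon(\gamma(x)+\gamma(y)) \qquad \text{for all } x,y.
\end{equation}
Put $\Gamma=\gamma+\calM\gamma$. We claim that if $d(x,x')\le2^{k+1}$, then
\begin{equation}\label{eq:point}
\big|S(bu)(x)-S(bu)(x')-u(x')[Sb(x)-Sb(x')]\big|\lesssim\Gamma(x)+\Gamma(x').
\end{equation}

Let $v_x$ denote the function $b\cdot(u-u(x))$. The left side of \eqref{eq:point} is then $|Sv_{x'}(x)-Sv_{x'}(x')|$. By \eqref{eq:u} and \eqref{eq:radial}, for every $i$ with $S_i\neq0$ we have
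\begin{equation}\label{eq:vx}
2^{-im}\int_{Q(x,2^{i+1})}|v_x|\,d\mu\lesssim2^{\varepsilon(i-k)}\Gamma(x).
\end{equation}
If $i>k$, the function $L_i(x,\cdot)-L_i(x',\cdot)$ is supported in $Q(x',2^{i+1})$ and is $O(2^{-im}2^{-\alpha(i-k)})$. Thus \eqref{eq:vx} at the point $x'$ gives
\[
\sum_{i>k}|S_iv_{x'}(x)-S_iv_{x'}(x')|\lesssim\sum_{i>k}2^{-(\alpha-\varepsilon)(i-k)}\Gamma(x')\lesssim\Gamma(x').
\]
For the scales $i\le k$, the size of $L_i$ and \eqref{eq:vx} give
\begin{equation}\label{eq:small}
\sum_{i\le k}|S_iv_x(x)|\lesssim\Gamma(x),
\end{equation}
and the same with $x'$ in place of $x$. Finally, $v_{x'}=v_x+(u(x)-u(x'))b$, so \eqref{eq:small}, \eqref{eq:Linfty} and \eqref{eq:u} give
\[
\Big|\sum_{i\le k}S_iv_{x'}(x)\Big|\lesssim\Gamma(x)+|u(x)-u(x')|\lesssim\Gamma(x)+\Gamma(x').
\]
This proves \eqref{eq:point}.

\subsection*{The telescoping sum}
Let $U_k=P^b_kf$ and $V_k=P^{b'}_kh$. Let $\gamma_k$ be the functions that Proposition \ref{prop:ave} gives for $f$, and put $\Gamma_k=\gamma_k+\calM\gamma_k$. Then $\|(\Gamma_k)\|_{L^p(\ell^2)}\lesssim\|f\|_p$. Since $bU_k\to f$ in $L^p$ and $b'V_k\to h$ in $L^{p'}$,
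\begin{equation}\label{eq:tele}
\begin{split}
\langle Sf,h\rangle=\langle S(bU_N),b'V_N\rangle+\sum_{k<N}\Big[&\langle S(bU_k),b'(V_k-V_{k+1})\rangle \\
&+\langle S^*(b'V_{k+1}),b(U_k-U_{k+1})\rangle\Big].
\end{split}
\end{equation}
By \eqref{eq:small} with $k=N$ and \eqref{eq:Linfty} we have $|S(bU_N)|\lesssim\Gamma_N+\calM f$. Since also $|V_N|\lesssim\calM h$, the first term satisfies the required bound.

Next, $V_k-V_{k+1}=\E D^{b'}_kh$, while $U_k$ does not depend on $\omega$. To control the first terms in the brackets it is therefore enough to show, for a fixed grid, that
\begin{equation}\label{eq:goal}
\sum_{k<N}|\langle S(bU_k),b'D^{b'}_kh\rangle|\lesssim\|f\|_p\|h\|_{p'}.
\end{equation}
About $U_k$ we will use only \eqref{eq:u} and $|U_k|\lesssim\calM f$. The function $V_{k+1}$ satisfies \eqref{eq:u} at level $k+1$, hence also at level $k$, and $|V_{k+1}|\lesssim\calM h$. So the second terms in the brackets are handled by the same argument applied to $S^*$.

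Apply \eqref{eq:point} to $u=U_k$, and average in $x'$ over the cube of $\calD_{k+1}$ that contains $x$. Almost everywhere this gives
\[
S(bU_k)=E_{k+1}\big[S(bU_k)-U_kSb\big]+E_{k+1}U_k\cdot Sb+O(\Gamma_k+M_\omega\Gamma_k).
\]
The first term on the right is constant on the cubes of $\calD_{k+1}$, so by \eqref{eq:Db} it contributes nothing to \eqref{eq:goal}. By \eqref{eq:DB} and \eqref{eq:SF}, the error term contributes at most a constant times
\[
\|(\Gamma_k+M_\omega\Gamma_k)\|_{L^p(\ell^2)}\|(D^{b'}_kh)\|_{L^{p'}(\ell^2)}\lesssim\|f\|_p\|h\|_{p'}.
\]

\subsection*{The paraproduct}
It remains to treat the middle term. Put $\varphi=b'Sb$, which is bounded by \eqref{eq:Linfty}, and $w_k=E_{k+1}U_k\cdot D^{b'}_kh$. The function $w_k$ is constant on the cubes of $\calD_k$, and $E_{k+1}(b'w_k)=0$. Using these two facts in turn,
\[
\langle E_{k+1}U_k\cdot Sb,b'D^{b'}_kh\rangle=\langle\varphi,w_k\rangle=\langle E^{b'}_k\varphi,b'w_k\rangle=\langle D^{b'}_k\varphi,b'w_k\rangle.
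\]
By \eqref{eq:Db} the absolute value of this is at most a constant times
\[
\int E_{k+1}(\calM f)\big(|D_k\varphi|+|D_kb'|\big)|D^{b'}_kh|\,d\mu.
\]
Sum over $k$ and use the inequalities of Cauchy--Schwarz and H\"older. Lemma \ref{lem:carl} and \eqref{eq:SF} bound the result by $C\|\calM f\|_p\|h\|_{p'}\lesssim\|f\|_p\|h\|_{p'}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Freezing and suppressing one function}\label{sec:freeze}

We return to the bilinear operator. In this section we use \eqref{eq:Ki} and the accretivity of $b_1$ and $b_3$, but not \eqref{eq:testing}. The first result says that $T_J(\cdot,g)$ is bounded on the set where $g$ and the two relevant maximal sums are under control.

\begin{proposition}\label{prop:supp}
Let $g\in L^1_{\loc}(\mu)$, $\lambda>0$ and
\[
G=\big\{Mg+\calT_J(b_1,g)+\calT_J^{1*}(b_3,g)\le\lambda\big\}.
\]
Then $\|1_GT_J(f,g)\|_p\lesssim\lambda\|f\|_p$ for $1<p<\infty$, uniformly in $g$, $\lambda$ and $J$.
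\end{proposition}

\begin{proof}
We may assume that $G\neq\emptyset$ and, after dividing $g$ by $\lambda$, that $\lambda=1$. For $i\in J$ set
\[
g_i=1_{\{d(\cdot,G)<2^{i+1}\}}g, \qquad L_i(x,y)=\int K_i(x,y,z)g_i(z)\,d\mu(z),
\]
and let $L_i=0$ for $i \notin J$. For $i\in J$ the corresponding operators are $S_if=T_i(f,g_i)$ and $S_i^*h=T_i^{1*}(h,g_i)$. If $d(x,G)<2^i$, then $g_i=g$ on $Q(x,2^i)$, and so
\begin{equation}\label{eq:agree}
S_if(x)=T_i(f,g)(x), \qquad S_i^*h(x)=T_i^{1*}(h,g)(x).
\end{equation}
In particular $Sf=T_J(f,g)$ on $G$. We check the assumptions of Theorem \ref{thm:linear} with $b=b_1$ and $b'=b_3$.

If $g_i$ does not vanish identically on $Q(x,2^i)$, then $Q(x,2^i)\subset Q(x_0,2^{i+2})$ for some $x_0\in G$. Since $Mg(x_0)\le1$, we have for every $x$ that
\[
\int_{Q(x,2^i)}|g_i|\,d\mu\lesssim2^{im}.
\]
Together with \eqref{eq:Ki} this gives \eqref{eq:Li}.

For \eqref{eq:Linfty} fix $x$ and $k$, let $\rho=d(x,G)$, and consider the indices $i\in J$ with $i\le k$. If $2^i\le\rho/3$, then $g_i=0$ on $Q(x,2^i)$ and $S_ib_1(x)=0$. At most two indices satisfy $\rho/3<2^i\le\rho$, and each contributes $O(1)$ by \eqref{eq:Li}. The remaining indices, if any, form an interval $I\subset J$ whose least element $l$ satisfies $2^l>\rho$. Choose $x_0\in G$ with $d(x,x_0)<2^l$. By \eqref{eq:agree}, and \eqref{eq:hol} at the point $x_0$,
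\[
\Big|\sum_{i\in I}S_ib_1(x)\Big|=|T_I(b_1,g)(x)|\lesssim|T_I(b_1,g)(x_0)|+\sum_{i\ge l}2^{\alpha(l-i)}Mg(x_0)\lesssim1.
\]
The sums of $S_i^*b_3(x)$ are estimated in the same way, using $\calT_J^{1*}(b_3,g)(x_0)\le1$.
\end{proof}

We now remove the set $G$ with the good lambda inequality.

\begin{proposition}\label{prop:free}
Let $1<\sigma<\infty$ and $g\in L^\sigma_{\loc}(\mu)$. Suppose that
\begin{equation}\label{eq:gtest}
\int_Q\big[\calT_J(b_1,g)+\calT_J^{1*}(b_3,g)\big]\,d\mu\lesssim M_\sigma g(x)\mu(2Q)
\end{equation}
for all $Q=Q(x,2^k)$ and $J\subset(-\infty,k]$. Then for all $f\in L^\sigma_{\loc}(\mu)$ and $0<r<\infty$ we have
\[
\|\calT(f,g)\|_r\lesssim\|M_\sigma f\,M_\sigma g\|_r.
\]
\end{proposition}

\begin{proof}
We may assume that neither $f$ nor $g$ vanishes almost everywhere, so that $H=M_\sigma f\,M_\sigma g$ is positive everywhere. We claim that for $Q$ and $J$ as above and $A\ge1$,
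\begin{equation}\label{eq:inmeasure}
\mu(\{y\in Q\colon|T_J(f,g)(y)|>AH(x)\})\lesssim A^{-1/2}\mu(2Q).
\end{equation}
This is trivial if $H(x)=\infty$. Otherwise normalise so that $M_\sigma f(x)=M_\sigma g(x)=1$. The functions $\tilde f=1_{2Q}f$ and $\tilde g=1_{2Q}g$ then have $L^\sigma$ norm at most $\mu(2Q)^{1/\sigma}$. By locality, replacing $f,g$ by $\tilde f,\tilde g$ changes none of the operators in \eqref{eq:gtest} or \eqref{eq:inmeasure} on $Q$.

Let $G$ be the set of Proposition \ref{prop:supp} for $\tilde g$ and $\lambda=A^{1/2}$. H\"older's inequality and the $L^\sigma$ bound for $M$ give $\int_QM\tilde g\,d\mu\lesssim\mu(2Q)$. With \eqref{eq:gtest} this yields
\[
\mu(Q\setminus G)\lesssim A^{-1/2}\mu(2Q).
\]
On the other hand, Proposition \ref{prop:supp} with $p=\sigma$ gives
\[
\mu(\{y\in G\colon|T_J(\tilde f,\tilde g)(y)|>A\})\lesssim(\lambda/A)^\sigma\|\tilde f\|_\sigma^\sigma\le A^{-1/2}\mu(2Q).
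\]
This proves \eqref{eq:inmeasure}.

Now fix a finite interval $J_0$, and apply Proposition \ref{prop:gl} to $H$ and the functions $\theta_i=1_{J_0}(i)T_i(f,g)$. Conditions (a), (b) and (c) follow from \eqref{eq:size}, \eqref{eq:hol} and \eqref{eq:inmeasure} respectively. We get $\|\calT_{J_0}(f,g)\|_r\lesssim\|H\|_r$. Let $J_0$ increase to $\Z$ and use monotone convergence.
\end{proof}

\section{Proof of the main theorem}\label{sec:syn}

We apply Proposition \ref{prop:free} twice. Each application replaces one test function by an arbitrary function.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First take $g=b_2$. Since $c_b\le M_\sigma b_2\le C_b$, Corollary \ref{cor:test} gives \eqref{eq:gtest} for every $\sigma>1$. Given $1<u<\infty$, choose $\sigma\in(1,u)$. Proposition \ref{prop:free} shows that
\[
\|\calT(f,b_2)\|_u\lesssim\|M_\sigma f\|_u\lesssim\|f\|_u.
\]
Here $x$ is the output variable, $y$ carries the arbitrary function and $z$ carries its test function. By Remark \ref{rem:sym} we may give these three roles to $x,z,y$ or to $y,z,x$ instead. Therefore
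\begin{equation}\label{eq:onefree}
\|\calT(b_1,g)\|_u+\|\calT^{1*}(b_3,g)\|_u\lesssim\|g\|_u, \qquad 1<u<\infty.
\end{equation}

Now let $f\in L^p(\mu)$ and $g\in L^q(\mu)$, and fix $1<\sigma<\min(p,q)$. Let $Q=Q(x,2^k)$ and $J\subset(-\infty,k]$. Locality, H\"older's inequality and \eqref{eq:onefree} give
\[
\int_Q\big[\calT_J(b_1,g)+\calT_J^{1*}(b_3,g)\big]\,d\mu\lesssim\mu(Q)^{1/\sigma'}\|1_{2Q}g\|_\sigma\le M_\sigma g(x)\mu(2Q).
\]
This is \eqref{eq:gtest}, with a constant independent of $g$. By Lemma \ref{lem:compare}, Proposition \ref{prop:free} and H\"older's inequality we conclude that
\[
\|T_{\mu,\sharp}(f,g)\|_r\lesssim\|M_\sigma f\,M_\sigma g\|_r\le\|M_\sigma f\|_p\|M_\sigma g\|_q\lesssim\|f\|_p\|g\|_q. \qedhere
\]
\end{proof}

\end{document}
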